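\documentclass[conference]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm,mathpartir,url}

\newcommand{\dt}[1]{\textbf{\emph{#1}}}
\newcommand{\rn}[1]{\textsc{#1}}
\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\id}[1]{\mathit{#1}}
\newcommand{\skipc}{\kw{skip}}
\newcommand{\test}[1]{\mathord{?}#1}
\newcommand{\whilec}[2]{\kw{while}\ #1\ \kw{do}\ #2\ \kw{od}}
\newcommand{\ifc}[3]{\kw{if}\ #1\ \kw{then}\ #2\ \kw{else}\ #3\ \kw{fi}}
\newcommand{\rspec}[2]{#1\mathrel{{\approx}\!\!{>}}#2}
\newcommand{\jdg}[4]{#1\mid #2:\rspec{#3}{#4}}
\newcommand{\imp}{\Rightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\lt}{\kw{lt}}
\newcommand{\rt}{\kw{rt}}
\newcommand{\nt}{\kw{nt}}
\newcommand{\err}{\kw{err}}
\newcommand{\pos}{\kw{pos}}
\newcommand{\later}{\mathord{\triangleright}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

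\begin{document}

\title{Alignment Completeness for\\ All Adequate Products, and Its Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A relational Hoare logic is alignment complete if it can replay, with essentially the same assertions, proofs made by annotating a product automaton. The most general result so far treats products without auxiliary state whose adequacy is evident from the annotation, and it rewrites the programs around a ghost program counter. We show that five rules, with no rewriting and no ghost code, suffice for every adequate product. The assertions combine the annotation with a certificate of adequacy, and one rule discharges hypotheses. We then show that no finite set of ordinary rules can do this, even for products conditioned only on control points and even with rewriting. The trade-off is exact: a program with $n$ phases can be related to itself using polynomial assertions, rules with $k$ loops per side, and $m$ ghost states if and only if $km\geq n$.
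\end{abstract}

\section{Introduction}\label{sec:intro}

To show that two programs compute related results, one looks for moments in their executions at which the two states are related in a simple way. A choice of such moments is an alignment. Relational Hoare logics (RHLs)~\cite{Francez83,Benton04} express alignments through rules for judgments $\jdg{c}{c'}{R}{S}$, which say that terminated runs of $c$ and $c'$ that begin related by $R$ end related by $S$. Product automata express them directly, by saying at each step which program moves. If the product is adequate, meaning that it covers every pair of runs, a judgment can be proved by annotating the product with inductive assertions.

Consider the program $c_n$ in Fig.~\ref{fig:cn}. For positive $x$ and $u$ it multiplies $y$ by $v^{\lceil x/u\rceil}$. The work is shared nondeterministically among $n$ loops, which we call phases, and in phase $p$ the counter $x$ is offset by $2pu$. The result is nonetheless determined by the input. With primes for the second store, this is the judgment
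\[ J_n:\quad \jdg{c_n}{c_n}{(x,y,u,v)=(x',y',u',v')}{y=y'}. \]
There is an easy proof. Align the $i$th multiplication on the left with the $i$th on the right. When the two sides are in phases $p$ and $p'$, assert
\[ I(p,p'):\quad (y,u,v)=(y',u',v')\ \land\ x-2pu=x'-2p'u'. \]
These are linear equations, and exponentiation is never mentioned. But the two sides change phase independently, so the alignment pays no attention to where the loops begin and end. It is not clear which RHL rules could express it.

\begin{figure}[t]
\begin{small}
\[\begin{array}{r@{\;\;}l}
c_n: & \kw{while}\ x>0\ \kw{do}\\
 & \quad \id{body}_0^*;\ \id{shift}_0;\ \ldots;\ \id{body}_{n-1}^*;\ \id{shift}_{n-1}\ \ \kw{od}\\[.5ex]
\id{body}_p: & \test{(x>2pu)};\ x:=x-u;\ y:=y*v\\
\id{shift}_p: & x:=x+2u \qquad\mbox{for } p<n-1\\
\id{shift}_{n-1}: & x:=x-2(n-1)u
\end{array}\]
\end{small}
\vspace*{-2ex}
\caption{A program with $n$ phases. The command $\test{e}$ blocks unless $e$ holds, and $c^*$ repeats $c$ any number of times.}\label{fig:cn}
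\end{figure}

Nagasamudram and Naumann~\cite{NN21} introduced alignment completeness to address such questions. A logic is alignment complete for a class of products if every valid annotation of one of them yields a derivation with essentially the same assertions. They prove four theorems of this kind, each for a special form of product. They leave open the general case, including products with auxiliary store, and they suspect that accumulating more rules will not be enough.

Nagasamudram, Banerjee and Naumann~\cite{NBN25} later obtained a general theorem for products governed by three conditions that enable left, right and joint steps. These products have no auxiliary state, and the annotation must itself establish adequacy. The derivation adds a ghost program counter to each program and rewrites it into a single loop, using Kleene algebra with tests (KAT)~\cite{Kozen97}.

One would most like a finite set of ordinary rules that handles every adequate product and leaves the programs alone. We determine how much of this can be had.

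\emph{Our first contribution is alignment completeness for all adequate products, in a logic with no rewriting and no ghost code (Theorem~\ref{thm:complete}). Our second is a proof that no finite set of ordinary rules achieves this, even with rewriting, and an exact trade-off between loops in rules and ghost state (Theorem~\ref{thm:cost}).}

In the first theorem, products may have any auxiliary store and may guess the future of the computation. The derivation conjoins the annotation with a certificate of adequacy, which can be chosen independently of the annotation and the postcondition. For products like those of~\cite{NBN25} the certificate is just the annotation with the three conditions. For arbitrary products no effective logic can do with the annotation alone (Proposition~\ref{prop:needcert}).

What makes the logic not ordinary is a rule that discharges hypotheses, as Hoare's rule for recursion does. The second theorem says what it costs to do without. Suppose rules have at most $k$ loops on each side of the conclusion and ghost variables have at most $m$ states. Then $J_n$ has a derivation with polynomial assertions if and only if $km\geq n$. This confirms the suspicion of~\cite{NN21} for the rule format of Sec.~\ref{sec:cost}. It also shows that the number of states of the program counter in~\cite{NBN25} is optimal up to a constant factor.

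\subsubsection*{Outline}
Sec.~\ref{sec:prelim} defines programs and products. Sec.~\ref{sec:cert} characterizes adequacy by certificates, and Sec.~\ref{sec:logic} proves alignment completeness. Sec.~\ref{sec:cost} states the trade-off and proves the upper bound. The lower bound is proved in Sec.~\ref{sec:lower}, where it is also extended to deterministic while programs. Sec.~\ref{sec:discuss} covers related work and what remains open.

\section{Preliminaries and product automata}\label{sec:prelim}

\subsubsection*{Commands and judgments}
We use the language of~\cite{NN21}, over integer variables, with tests and iteration added:
\[\begin{array}{r@{\;}l}
c::= & \skipc \mid x:=e \mid \test{e} \mid c;c \mid c\sqcup c \mid c^*\\
\mid & \ifc{e}{c}{c} \mid \whilec{e}{c}
\end{array}\]
A \dt{loop} is a while or a star. We read a command as a nonempty list of commands that are not sequences, and write $\eps$ for the empty list.

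Nondeterminism is resolved by an \dt{oracle}, an infinite sequence of bits. An \dt{extended store} is a store paired with an oracle. We write $\sigma,\tau$ for extended stores and $s,t$ for the underlying stores. A nonempty list has one or two \dt{moves}, which replace its head as in Fig.~\ref{fig:moves}. Each move has a guard, an effect, and a target list. At most one move is enabled in a given extended store, and taking it is a \dt{step}.

\begin{figure}[t]
\begin{footnotesize}
\[\begin{array}{llll}
\mbox{head} & \mbox{guard} & \mbox{replaced by} & \mbox{effect}\\\hline
\skipc & \id{true} & \eps & \\
x:=e & \id{true} & \eps & \mbox{assign}\\
\test{e} & e & \eps & \\
\ifc{e}{c_0}{c_1} & e & c_0 & \\
 & \lnot e & c_1 & \\
\whilec{e}{c} & e & c;\mbox{head} & \\
 & \lnot e & \eps & \\
c_0\sqcup c_1 & \mbox{first bit is } b & c_b & \mbox{drop bit}\\
c^* & \mbox{first bit is } 0 & c;\mbox{head} & \mbox{drop bit}\\
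 & \mbox{first bit is } 1 & \eps & \mbox{drop bit}
\end{array}\]
\end{footnotesize}
\vspace*{-2ex}
\caption{Moves.}\label{fig:moves}
\end{figure}

A \dt{run} is a finite sequence of steps that ends at $\eps$, so runs are always terminated. Forgetting oracles gives the usual nondeterministic runs, and every such run comes from some oracle. The \dt{control points} of $c$ are the lists reachable from it by moves. Distinguishing occurrences, as the labels of~\cite{NN21} do, there is one control point for each subcommand that is not a sequence, and one for $\eps$.

In a judgment $\jdg{d}{d'}{P}{Q}$, the precondition $P$ relates extended stores and the postcondition $Q$ relates stores. The judgment is \dt{valid} if runs of $d$ and $d'$ from a pair in $P$ always end in a pair in $Q$. If $P$ ignores the oracles this is the usual meaning. Assertions are sets, though we write them as formulas. The spec $\rspec{R}{S}$ to be proved always ignores the oracles.

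\subsubsection*{Products}
There are three \dt{modes}: left, right and joint. For mode $\mu$, a \dt{$\mu$-move} of $(d,d')$ is respectively a move of $d$, a move of $d'$, or one move of each. The mode \dt{applies} to $(d,d')$ if the sides it moves are not $\eps$.

A \dt{product} $\Pi$ of $c$ and $c'$ has a finite set of control points $q$. Each lies \dt{over} a pair $(\lt(q),\rt(q))$ of control points of $c$ and $c'$. There is an initial point $\id{init}$ over $(c,c')$, and there are final points over $(\eps,\eps)$. A state $(q,a,s,s')$ also has two stores and an auxiliary value $a$, drawn from an arbitrary set with an initial element $a_0$. Every transition has a mode. It projects to a step on each side that the mode moves, and leaves the control point and store of any other side unchanged.

The product is \dt{$R$-adequate} if, for all $(s,s')\in R$, every pair of runs of $c,c'$ from $s,s'$ is the projection of a trace from $(\id{init},a_0,s,s')$ to a final point.

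An \dt{annotation} gives a set $an(q)$ of triples $(a,s,s')$ for each $q$. It is \dt{valid} for $\rspec{R}{S}$ if $an(\id{init})$ contains $\{a_0\}\times R$, every transition from $q$ to $r$ that starts in $an(q)$ ends in $an(r)$, and $an(q)\imp S$ for final $q$.

These are the products of~\cite{NN21}, extended with auxiliary store. Any function from pairs of runs to alignments is represented by an adequate product: its first transition guesses the pair of runs, and the auxiliary value holds what remains of the alignment.

\section{Certificates of adequacy}\label{sec:cert}

Adequacy speaks of whole runs, whereas a logic checks one step at a time. An adequate product may also get stuck, because it guessed wrongly or because a program will not terminate. So we need a local account of adequacy that allows for both.

A \dt{certificate} for $\Pi$ and $R$ gives a set $G_\mu(q)$ of triples $(a,\sigma,\sigma')$ for each mode $\mu$ and point $q$. It also gives sets $\nt(d)$ and $\nt'(d')$ of extended stores for the control points $d$ of $c$ and $d'$ of $c'$. We read these as conditions on the left and right side respectively. Let $G(q)$ be $\id{true}$ if $q$ is final, and otherwise
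\[ G(q)\;=\;\nt(\lt(q))\lor\nt'(\rt(q))\lor\textstyle\bigvee_\mu G_\mu(q). \]
We require the following.
\begin{itemize}
\item[(C1)] $(a_0,\sigma,\sigma')\in G(\id{init})$ whenever $(s,s')\in R$.
\item[(C2)] Suppose $(a,\sigma,\sigma')\in G_\mu(q)$. Then $\mu$ applies to $(\lt(q),\rt(q))$. If an enabled $\mu$-move leads from there to $(d,d')$ and $(\tau,\tau')$, then $\Pi$ has a transition of mode $\mu$ from $(q,a,s,s')$ to some $(r,b,t,t')$, with $r$ over $(d,d')$ and $(b,\tau,\tau')\in G(r)$.
\item[(C3)] $\nt$ and $\nt'$ are preserved by steps, and $\nt(\eps)$ and $\nt'(\eps)$ are empty.
\end{itemize}

\begin{lemma}\label{lem:cert}
A product is $R$-adequate if and only if it has a certificate for $R$.
\end{lemma}
\begin{proof}
Given a certificate and two runs from a pair in $R$, choose oracles that produce the runs. We build a trace that stays in $G$, starting by (C1). By (C3), neither run ever meets $\nt$ or $\nt'$. So at a non-final point we are in some $G_\mu$, and (C2) extends the trace along the runs. The runs are finite, so a final point is reached, and there both runs are complete.

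Conversely, suppose $\Pi$ is $R$-adequate. Let $\nt(d)$ be the set of extended stores from which $d$ has no run, and likewise for $\nt'$. This gives (C3). Put $(a,\sigma,\sigma')$ in $G_\mu(q)$ if $\lt(q)$ and $\rt(q)$ have runs from $\sigma$ and $\sigma'$, and these are the projections of a trace from $(q,a,s,s')$ to a final point that begins in mode $\mu$. Adequacy gives (C1). For (C2), take the first transition of that trace. Either its target is final or the rest of the trace puts the target in some $G_\nu$.
\end{proof}

An important special case is that of~\cite{NBN25}. The control points are pairs $(d,d')$ and there is no auxiliary store. For each mode there is a condition $L_\mu(q)$, true only where $\mu$ applies, under which the product may take any enabled $\mu$-move. The annotation is valid and satisfies $an(q)\imp\bigvee_\mu L_\mu(q)$ at non-final points. Adapting a term of~\cite{NBN25}, we say that adequacy is then \dt{manifest}. A certificate is given by $G_\mu(q)=an(q)\land L_\mu(q)$, with $\nt$ and $\nt'$ empty.

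\section{A logic for all adequate products}\label{sec:logic}

The rules in Fig.~\ref{fig:logic} derive sequents $\Gamma\vdash J$. Here $\Gamma$ is a finite set of judgments, some of which carry a mark $\later$. A marked hypothesis cannot be used until a step has been taken. We write $\later\Delta$ for $\Delta$ with every member marked and $\Gamma^\circ$ for $\Gamma$ with the marks removed.

\begin{figure*}[t]
\begin{small}
\begin{mathpar}
\inferrule[Hyp]{J\in\Gamma \mbox{, unmarked}}{\Gamma\vdash J}

\inferrule[Done]{P\imp Q}{\Gamma\vdash\jdg{\eps}{\eps}{P}{Q}}

\inferrule[Cases]{P\imp P_1\lor\dots\lor P_j \\ \Gamma\vdash\jdg{d}{d'}{P_i}{Q}\mbox{ for each $i$}}{\Gamma\vdash\jdg{d}{d'}{P}{Q}}

\inferrule[Step]{P\land g_i\imp P_i[f_i] \mbox{ and } \Gamma^\circ\vdash\jdg{d_i}{d'_i}{P_i}{Q}\mbox{ for each $\mu$-move $i$}}{\Gamma\vdash\jdg{d}{d'}{P}{Q}}

\inferrule[Ind]{\Gamma,\later\Delta\vdash J'\mbox{ for each $J'\in\Delta$} \\ J\in\Delta}{\Gamma\vdash J}
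\end{mathpar}
\end{small}
\vspace*{-2ex}
\caption{The logic. In \rn{Cases}, $j$ may be $0$. In \rn{Step}, $\mu$ is a mode that applies to $(d,d')$, and move $i$ has guard $g_i$, effect $f_i$ and target $(d_i,d'_i)$. The preimage $P_i[f_i]$ is given by substitution.}\label{fig:logic}
\end{figure*}

\begin{proposition}[soundness]
If $\vdash J$ then $J$ is valid.
\end{proposition}
\begin{proof}
Say a judgment holds below $i$ if it holds for all pairs of runs with fewer than $i$ steps in total. Say $\Gamma$ holds below $i$ if its unmarked members hold below $i$ and its marked members hold below $i-1$. We show by induction on a derivation of $\Gamma\vdash J$ that, for all $i$, if $\Gamma$ holds below $i$ then so does $J$.

The first three rules are immediate. For \rn{Step}, $\Gamma^\circ$ holds below $i-1$, hence so do the premises, and every pair of runs of $d,d'$ begins with a $\mu$-move. For \rn{Ind}, all members of $\Delta$ hold below $0$. If they hold below $j-1$, where $j\leq i$, then $\Gamma,\later\Delta$ holds below $j$, and so by the premises they hold below $j$.
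\end{proof}

Given an annotation and a certificate, define
\[\begin{array}{l}
A(q)=\exists a.\ an(q)\land G(q),\\
A_\mu(q)=\exists a.\ an(q)\land G_\mu(q),
\end{array}\]
and let $A(d,d')$ be the disjunction of the $A(q)$ with $q$ over $(d,d')$. The \dt{associated judgments} are $\jdg{c}{c'}{R}{S}$ and the judgments $\jdg{d}{d'}{P}{S}$ in which $d,d'$ are control points and $P$ is $\nt(d)$, $\nt'(d')$, $A(d,d')$, or else $A(q)$ or $A_\mu(q)$ for some $q$ over $(d,d')$.

\begin{theorem}[alignment completeness for adequate products]\label{thm:complete}
Let $\Pi$ be any $R$-adequate product of $c$ and $c'$. Then $\Pi$ has a certificate. For every certificate, and every annotation of $\Pi$ that is valid for $\rspec{R}{S}$, there is a derivation of $\vdash\jdg{c}{c'}{R}{S}$ that uses only the associated judgments.
\end{theorem}

When adequacy is manifest, $A(q)$ is $an(q)$ and $A_\mu(q)$ is $an(q)\land L_\mu(q)$, so the assertions involve no oracles and no new quantifiers. In every case the commands in the derivation are control points of the given programs.

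\begin{proof}
A certificate exists by Lemma~\ref{lem:cert}. Let $\Delta$ consist of the judgments
\[\begin{array}{c}
\jdg{\lt(q)}{\rt(q)}{A(q)}{S},\\
\jdg{d}{d'}{\nt(d)}{S},\qquad \jdg{d}{d'}{\nt'(d')}{S}
\end{array}\]
for all $q,d,d'$. We derive each of them from $\later\Delta$.

Consider precondition $\nt(d)$. If $d=\eps$ it is empty and we use \rn{Cases} with $j=0$. Otherwise use \rn{Step} in left mode, with $P_i=\nt(d_i)$. The implications hold by (C3), and \rn{Hyp} gives the premises. The case of $\nt'(d')$ is symmetric.

Consider precondition $A(q)$. If $q$ is final use \rn{Done}. Otherwise use \rn{Cases} to split into $\nt(\lt(q))$, $\nt'(\rt(q))$, and the nonempty $A_\mu(q)$. The first two have just been derived. For $A_\mu(q)$ the mode applies by (C2), and we use \rn{Step} with $P_i=A(d_i,d'_i)$. Its premises follow by \rn{Cases} and \rn{Hyp}. To check the implications, take $(a,\sigma,\sigma')$ in $an(q)\land G_\mu(q)$ at which move $i$ is enabled. By (C2) the move is matched by a transition into $G(r)$, for some $r$ over $(d_i,d_i')$. By validity that transition also ends in $an(r)$. So the move establishes $A(r)$.

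Now \rn{Ind} gives $\vdash\jdg{c}{c'}{A(\id{init})}{S}$. By (C1) and validity $R\imp A(\id{init})$, so \rn{Cases} finishes the derivation.
\end{proof}

For a simple reason, the certificate cannot be left out of the assertions.

\begin{proposition}\label{prop:needcert}
Consider a sound RHL in which the judgments derivable using only Presburger assertions are recursively enumerable. There is an adequate product with a valid annotation, consisting of $\id{true}$ and $\id{false}$, whose judgment has no such derivation.
\end{proposition}
\begin{proof}
Let $c$ initialize and simulate a two-counter machine. Take a product of $c$ and $\skipc$ with no transitions. Annotating $\id{init}$ by $\id{true}$ and the other points by $\id{false}$ is valid for $\rspec{\id{true}}{\id{false}}$. The product is adequate, and $\jdg{c}{\skipc}{\id{true}}{\id{false}}$ is valid, exactly when the machine diverges. If every adequate case had a derivation, divergence would be recursively enumerable, which it is not~\cite{Minsky67}.
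\end{proof}

\section{Rules without hypotheses}\label{sec:cost}

From here on assertions ignore oracles, and runs are the usual nondeterministic ones.

\subsubsection*{The example}
First we spell out the product for $J_n$. A control point of $c_n$ has phase $p$ if it lies in $\id{body}_p^*;\id{shift}_p$. The outer loop and $\eps$ have phase $0$. A point is \dt{ready} if it is $\eps$ or one of the two assignments in some $\id{body}_p$. The product moves the left side if it is not ready. Failing that, it moves the right side if that is not ready. If both are ready and neither is $\eps$, it moves both.

Annotate a pair by $\id{false}$ if exactly one side is at an assignment to $y$. Annotate any other pair, in phases $p,p'$, by $I(p,p')$. Conjoin $x>2pu$ if the left side is at the first assignment of $\id{body}_p$, conjoin $x\leq 0$ if it is at $\eps$, and do likewise for the right side. This is valid, because the shifts preserve $x-2pu$ and the assignments in the bodies are made jointly. If both sides are ready and only one is at $\eps$, the annotation is unsatisfiable. Hence adequacy is manifest.

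This product is conditioned only on control points. By Theorem~\ref{thm:complete}, the logic of Fig.~\ref{fig:logic} derives $J_n$ with linear assertions.

\subsubsection*{Schemas and derivations}
A \dt{schema} is a rule with finitely many premises, in which the premises and conclusion are judgments made of the following terms.
\begin{itemize}
\item Test terms are Boolean combinations of test metavariables.
\item Command terms are built from command metavariables and test terms by the constructs of the language other than assignment.
\item Assertion terms are built, by Boolean connectives and converse, from assertion metavariables and from test terms read on the left or right.
\end{itemize}
A side condition $P\imp Q$ is written as the premise $\jdg{\skipc}{\skipc}{P}{Q}$. A schema is \dt{sound} if every instance with valid premises has a valid conclusion. This is what we mean by an ordinary rule. Examples are consequence, conjunction, disjunction, the lockstep and one-sided rules for control structures, the conditionally aligned loop rule~\cite{Beringer11}, and mixed-structure rules like the one discussed at the end of~\cite{NN21}.

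We consider stores with integer variables $x,y,u,v$ and some ghost variables of finite range. We also allow a non-ghost variable $w$ whose range is finite and contains $0$; it is needed only for Proposition~\ref{prop:det}. Variables of finite range are assigned only constants, but commands may test them. A formula is \dt{polynomial} if it is a Boolean combination of atoms $f\geq 0$ and $f\equiv 0\pmod i$, where $f$ is an integer polynomial and $i$ is a positive constant. By quantifier elimination this includes all of Presburger arithmetic.

A \dt{$(k,m)$-derivation} is a finite tree of judgments in which all tests and assertions are polynomial, the ghost variables of a store have at most $m$ joint valuations, and every inference is of one of three kinds.
\begin{itemize}
\item An \dt{axiom} is any valid judgment in which at least one of the two commands is loop free.
\item A \dt{schema step} is an instance of any sound schema with at most $k$ loops in each command term of its conclusion. Loops in the commands substituted for metavariables are not counted.
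\item A \dt{transfer} infers $\jdg{d}{d'}{P}{Q}$ from $\jdg{c}{c'}{P}{Q}$. For every run of $d$ there must be a run of $c$ from the same store, with the same sequence of assignments to non-ghost variables, whose final store differs only in ghost variables on which $P$ and $Q$ do not depend. The same must hold for $d'$ and $c'$.
\end{itemize}
All judgments in such a derivation are valid. The axioms include those for assignment, and all one-sided reasoning such as the premises of the sequential product rule. Transfers include elimination of ghost variables. They also include rewriting by the laws of KAT, even under true hypotheses that say a command has no runs.

\begin{theorem}[cost of alignment]\label{thm:cost}
Let $n\geq 2$ and $k,m\geq 1$. The judgment $J_n$ has a $(k,m)$-derivation if and only if $km\geq n$.
\end{theorem}

Everything obtained from the annotation and the tests of $c_n$, by Boolean connectives and substitution for its assignments, is polynomial. Alignment completeness asks at least for a derivation whose tests and assertions are so obtained. A finite set of schemas has a bound $k$, which gives the following.

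\begin{corollary}\label{cor:finite}
No finite set of sound schemas, together with axioms and transfers without ghost variables, is alignment complete for manifestly adequate products conditioned only on control points. If ghost variables are allowed, such a logic needs $\Omega(n)$ ghost states for $J_n$.
\end{corollary}

The method of~\cite{NBN25} corresponds to $k=1$ with one ghost state for each control point, and $c_n$ has $O(n)$ control points.

\begin{proof}[Proof of Theorem~\ref{thm:cost}, upper bound]
Suppose $km\geq n$. Lowering $k$ if necessary, split the phases into consecutive nonempty intervals, numbered $1,\dots,k$, of size at most $m$. Let $\pos(p)$ be the position of $p$ in its interval, counting from $0$. Let $g$ be a ghost variable with range $\{0,\dots,m-1\}$, and define
\[ \id{go}_p:\quad \test{(g=\pos(p))};\ \id{shift}_p;\ g:=\pos((p+1)\bmod n). \]
Let $\id{work}_i$ be the choice of $\test{(g=\pos(p))};\id{body}_p$ over the $p$ in interval $i$. Let $\id{leave}_i$ be $\id{go}_p$ for the last such $p$. Let $\id{stay}_i$ be the choice of $\id{go}_p$ over the others, or $\test{\id{false}}$ if there are none. Let $b_i$ be $\id{work}_i\sqcup\id{stay}_i$, let $\id{start}$ be $g:=0$, and let $\id{stop}$ be $\test{(g=0\land x\leq 0)}$. Every run of $c_n$ is matched by a run of
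\[ \id{start};\ \bigl(b_1\sqcup(\id{leave}_1;b_2^*;\id{leave}_2;\dots;b_k^*;\id{leave}_k)\bigr)^*;\ \id{stop}. \]
So by a transfer it suffices to relate this command, which has $k$ loops, to itself.

Let $I_{i,j}$ be the disjunction of $g=\pos(p)\land g'=\pos(p')\land I(p,p')$ over $p$ in interval $i$ and $p'$ in interval $j$. Read index $k+1$ as $1$, and let $\rspec{R}{S}$ be the spec of $J_n$. The following are axioms, as are the mirror images of the last three:
\[\begin{array}{l}
\jdg{\id{start}}{\id{start}}{R}{I_{1,1}}\\
\jdg{\id{stop}}{\id{stop}}{I_{1,1}}{S}\\
\jdg{\id{work}_i}{\id{work}_j}{I_{i,j}}{I_{i,j}}\\
\jdg{\id{stay}_i}{\skipc}{I_{i,j}}{I_{i,j}}\\
\jdg{\id{leave}_i}{\skipc}{I_{i,j}}{I_{i+1,j}}\\
\jdg{\id{work}_i}{\id{stop}}{I_{i,1}}{\id{false}}
\end{array}\]
Regard the commands and assertions named in this list as metavariables. The schema with these premises and the desired conclusion is sound. Indeed, given two runs, take $\id{start}$ jointly. Then take $\id{stay}$ and $\id{leave}$ on one side at a time until each side is at $\id{work}$ or $\id{stop}$, take those jointly, and repeat. The appropriate $I_{i,j}$ holds throughout, so the sides reach $\id{stop}$ together and end in $S$.
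\end{proof}

\section{The lower bound}\label{sec:lower}

Fix a $(k,m)$-derivation of $J_n$ with $km<n$. The idea is that a schema sees a run only between the pieces that instantiate its metavariables. With too few loops it must swallow some phase in long pieces. We stretch such pieces differently on the two sides, so that the schema never sees the runs side by side except near their ends. A premise must then span nearly the whole of both runs, and it is no easier than the conclusion.

\subsubsection*{A simpler model}
A \dt{simple store} is a triple $(X,Y,\gamma)$, where $X,Y$ are integers and $\gamma$ is a valuation of $w$ and the ghost variables. Let $M$ be a positive common multiple of the moduli in the derivation. For a multiple $V$ of $M$ with $V>|Y|$, embed the simple store by
\[ x=MX,\qquad u=M,\qquad v=V,\qquad y=V^{V+Y}. \]
We use the same $V$ for both stores of a pair.

\begin{lemma}\label{lem:limit}
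At given simple stores, each test and assertion of the derivation has the same truth value for all large $V$. For fixed $\gamma,\gamma'$, the limit of an assertion is a Boolean combination of atoms $Y-Y'\leq i$ and polynomial inequalities in $X,X'$. The limit of a test is a Boolean combination of polynomial inequalities in $X$.
\end{lemma}
\begin{proof}
Fix $\gamma,\gamma'$. The integer variables are multiples of $M$, so congruences are constant. A polynomial becomes a finite sum of terms
\[ f_{i,j,l}(X,X')\cdot V^{(i+j)(V+Y')+i(Y-Y')+l}, \]
where $i,j$ are the degrees in $y,y'$ and $l$ is the total degree in $v,v'$. For large $V$ the exponents are ordered lexicographically by $(i+j,\ i(Y-Y')+l)$. After collecting equal exponents, the sign is that of the leading nonzero coefficient, if there is one. The order and the collecting depend only on $Y-Y'$. They are the same for all sufficiently large values of $Y-Y'$, and for all sufficiently negative ones. In a test $j=0$, so the order is that of $(i,l)$ and does not depend on $Y$.
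\end{proof}

Translate the derivation as follows. Replace tests and assertions by their limits. Replace $x:=x+iu$, for an integer constant $i$, by $X:=X+i$. Replace $y:=y*v$ by $Y:=Y+1$, and any other assignment to $x,y,u,v$ by $\test{\id{false}}$.

A run of a translated command embeds, for large $V$, as a run of the original. So the translated judgments are valid. Translation commutes with the constructs used in schemas, so schema steps remain instances of the same schemas. Transfers remain transfers, for the following reason. Given a run, choose $V$ so large that all tests agree with their limits at the finitely many simple stores whose $(X,Y)$ occurs in it. The run that matches its embedding visits only embeddings of these stores, so it comes from a run of the translated command.

We now work with the translated derivation. Write $s+i$ for the simple store $s$ with $Y$ increased by $i$. Tests ignore $Y$, so adding $i$ to all stores of a run gives a run.

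\subsubsection*{Constants and hard judgments}
Choose $D\geq 0$ such that no test depends on $X$ in the range $X>D$, and no assertion depends on $Y-Y'$ within either of the ranges $Y-Y'>D$ and $Y-Y'<-D$. Let $K$ bound the number of pairs of a control point and a valuation $\gamma$, for each command in the derivation. Put
\[ H=(2n)!\,K!,\qquad E=D+H+2n. \]
Two stores are \dt{close} if $|X-X'|\leq E$. A polynomial has eventually constant sign along each line on which $X-X'$ is fixed. So there is a $B$ with the following property.
\begin{itemize}
\item[($*$)] At a close pair with $X,X'\geq B$, no assertion changes its truth value if $X$ and $X'$ are raised by the same amount while $Y-Y'$, $\gamma$ and $\gamma'$ are kept.
\end{itemize}

The \dt{level} of a store is $X+Y$. A run is \dt{tidy} if all its stores have $Y\leq 0$ and level between $-1$ and $2n-2$. An \dt{$N$-block} of phase $p$ is a part of a run that starts at level $2p$, has $w=0$ throughout, and whose assignments to $X,Y$ are $N$ repetitions of $X:=X-1;\ Y:=Y+1$. Its levels are $2p-1$ and $2p$. A run is \dt{$N$-rich} if it is tidy and has $N$ disjoint parts, called \dt{rounds}, each containing an $N$-block of every phase $0,\dots,n-1$.

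What precedes the last round is called \dt{early}. As $Y$ never decreases, early stores have $Y\leq -N$ and hence $X\geq N-1$.

An \dt{$N$-witness} for $\jdg{d}{d'}{P}{Q}$ is a pair of $N$-rich runs of $d$ and $d'$, from some $(s,s')\in P$ to some $(t,t')$, such that $(t+\eta,t')\notin Q$ for $\eta=H$ or $\eta=-H$. It is also a witness for all smaller $N$. A judgment is \dt{hard} if it has an $N$-witness for every $N$. Below, $N$ is always large compared with the constants of the derivation.

\begin{lemma}\label{lem:close}
Let $\jdg{d}{d'}{P}{Q}$ occur in the derivation, and consider tidy runs of $d,d'$ from $s,s'$ to $t,t'$. Suppose $(s+i,s')\in P$ and $(t+j,t')\notin Q$, where $i,j\in\{0,H,-H\}$. Then $i\neq j$, and both $(s,s')$ and $(t,t')$ are close.
\end{lemma}
\begin{proof}
Add $i$ to the left run, or add $j$, and apply validity. This gives $(t+i,t')\in Q$ and $(s+j,s')\notin P$. So at both ends an assertion distinguishes the two shifts. Hence $i\neq j$, and $|Y-Y'|\leq D+H$ at both ends. Levels differ by less than $2n$, so $|X-X'|\leq E$.
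\end{proof}

\subsubsection*{Cycles}
A \dt{cycle} is a part of a run that begins and ends at the same control point with the same $\gamma$. Its \dt{gain} $\lambda\geq 0$ is the change in $Y$, and its \dt{drift} $\delta$ is the change in level.

To \dt{insert} $j$ copies of a cycle, keep the run from the cycle onward. Precede it by $j$ copies of the cycle, and precede those by the original prefix, translating each in $(X,Y)$ so that the pieces meet. The final store is unchanged. In the initial store $X$ rises by $j(\lambda-\delta)$ and $Y$ falls by $j\lambda$. Suppose the cycle is early in an $N$-rich run and $j\delta\leq H$. Then all translated stores have $X\geq N-1-H>D$, so no test is affected and the result is a run.

A \dt{pad} is a cycle within a block that has drift $0$ and gain between $1$ and $K$. Any $K+1$ consecutive repetitions in a block contain a pad, since two of their decrements are made at the same control point with the same $\gamma$. Using an early pad we can insert any gain that is a multiple of $K!$.

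\begin{lemma}\label{lem:drift}
In each run of an $N$-witness for a judgment of the derivation, the early cycles all have drift $\leq 0$ or all have drift $\geq 0$.
\end{lemma}
\begin{proof}
The properties of $D$ and $B$ are symmetric in the two sides, so we may assume $\eta=H$. We show that the left run has no early cycle with $\delta>0$ and the right run has none with $\delta<0$.

Suppose there is such a cycle, with gain $\lambda$. Since $|\delta|<2n$, the number $j=H/|\delta|$ is a multiple of $K!$. Insert $j$ copies of the cycle. Every round has a pad, so early pads remain. If the cycle is on the left, use pads to insert a further gain of $H$ on the left and a gain of $j\lambda$ on the right. If it is on the right, use a pad to insert a gain of $j\lambda+H$ on the left.

The initial $X$ and $X'$ have now risen by the same amount, which is $j\lambda$ in the first case and $j\lambda+H$ in the second. In both cases the initial $Y-Y'$ has fallen by $H$. Add $H$ to the left run. The original initial pair was close, by Lemma~\ref{lem:close}, so the new one is in $P$ by ($*$). But the new final pair is $(t+H,t')\notin Q$, which contradicts validity.
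\end{proof}

\subsubsection*{Schemas make no progress}

\begin{lemma}\label{lem:descent}
If the conclusion of a schema step is hard, then so is one of its premises.
\end{lemma}
\begin{proof}
Take an $N$-witness for the conclusion $\jdg{d}{d'}{P}{Q}$. We find an $N'$-witness for some premise, where $N'=N-1-4nK$. This suffices, because there are finitely many premises.

Each of the two runs follows the control flow of a command term of the schema. It passes each occurrence of a command metavariable by a run of the substituted command, which we call a \dt{segment}. The boundaries of segments are \dt{cuts}, and consecutive segments share a cut. Only segments change the store, so the tests of the term are evaluated at the stores of cuts. A \dt{head} is a moment at which control is at one of the term's own loops. Let $e$ bound the number of metavariable occurrences in either term. A part of the run without heads meets at most $e$ segments.

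\emph{Finding pads inside segments.}
Consider either run. Call a round calm if no pair of a control point and a valuation $\gamma$ is visited in it at two different levels. By Lemma~\ref{lem:drift}, the levels of the early visits to any such pair are monotone, so they change fewer than $2n$ times. Thus fewer than $2nK$ early rounds fail to be calm.

In a calm round, the heads with $w=0$ have at most $km<n$ different levels. So for some phase $p$ none has level $2p-1$ or $2p$, and the block of that phase contains no head. It meets at most $e$ segments. For $N\geq e(K+2)$ one of these contains $K+1$ consecutive repetitions, and hence a pad.

Choose such a pad in one of the first $2nK$ rounds and another in one of the last $2nK$ early rounds. At least $N'$ whole rounds lie between them. The two pads divide the cuts into a first, a middle and a last \dt{zone}. The middle zone may be empty.

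\emph{Stretching.}
Let $T$ bound $|X|$ on both runs, and let $U>2T+E$ be a multiple of $K!$. On the left, insert gain $2U$ at the first pad and $U$ at the second. On the right, insert $U$ at the first pad and $2U$ at the second. The copies lie inside segments, so there are no new cuts. The new runs are tidy and end as before. They begin in $P$, by Lemma~\ref{lem:close} and ($*$). At a cut, $X$ is now within $T$ of the value in this table:
\[\begin{array}{l|ccc}
 & \mbox{first} & \mbox{middle} & \mbox{last}\\\hline
\mbox{left run} & 3U & U & 0\\
\mbox{right run} & 3U & 2U & 0
\end{array}\]
So if two cuts of the same run are close, they are in the same zone. If two cuts of different runs are close, they are both in first zones or both in last zones.

\emph{Reinterpreting the schema.}
We interpret the metavariables over the finite set of cuts of the two new runs. A command metavariable relates the two ends of each segment that belongs to one of its occurrences. A test metavariable holds at cut $i$ if its instance holds in the store $s_i$ at that cut. Let $\err(i)=\eta$ for cuts in the last zone of the left run, and $\err(i)=0$ for all others. An assertion metavariable holds at $(i,j)$ if its instance holds at
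\[ (s_i+\err(i),\ s_j+\err(j)). \]
Tests ignore $Y$, so the same description applies to every assertion term.

The conclusion is false in this interpretation, as the initial and final cuts show. The interpretation can be realized by programs. Number the cuts, and let one variable hold the current cut, with all other values standing for cut $0$. A relation on cuts is then a finite choice of guarded assignments. Since the schema is sound, some premise is false in the interpretation.

That premise has command terms that lead from cuts $i,j$ to cuts $i_1,j_1$, with its precondition true at $(i,j)$ and its postcondition false at $(i_1,j_1)$. Each of the two paths goes forward along one of the runs. By induction on the term, the segments on the path, with the term's own steps between them, form a run of its instance. These runs are tidy. Assertions depend on $Y,Y'$ only through their difference, so Lemma~\ref{lem:close} applies with shifts $\err(i)-\err(j)$ and $\err(i_1)-\err(j_1)$. Thus the shifts differ and both pairs of cuts are close.

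If both paths were on the same run, both shifts would be $0$. So they are on different runs. For close cuts on different runs, the shift is $0$ in the first zones and $\pm H$ in the last zones. Paths go forward, so $i,j$ are in the first zones and $i_1,j_1$ in the last. Each path therefore includes $N'$ rounds, and together they give an $N'$-witness for the premise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cost}, lower bound]
The translated spec of $J_n$ is $\rspec{X=X'\land Y=Y'}{Y=Y'}$. Start from $X=nN^2$, $Y=-nN^2$ and $w=0$, and repeat each body $N$ times in each of $N$ iterations of the outer loop. This run is $N$-rich, and two copies of it form an $N$-witness. So the root is hard.

Richness depends only on the initial store and the assignments to non-ghost variables. Hence a transfer with a hard conclusion has a hard premise. By Lemma~\ref{lem:descent} the same is true of schema steps. So some axiom is hard. But a loop-free command has no $N$-rich run for large $N$, a contradiction.
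\end{proof}

\subsubsection*{Deterministic programs}
The obstruction does not depend on nondeterminism or blocking. Let $\hat c_n$ be $c_n$ with each $\id{body}_p^*$ replaced by
\[\begin{array}{l}
\kw{while}\ x>2pu\land z\bmod 2=0\ \kw{do}\\
\quad x:=x-u;\ y:=y*v;\ z:=\lfloor z/2\rfloor\ \ \kw{od};\\
z:=\lfloor z/2\rfloor
\end{array}\]
where $z$ is a new non-ghost variable. Let $\hat J_n$ relate $\hat c_n$ to itself by the spec of $J_n$. It says that $z$ does not influence $y$. The product and annotation of Sec.~\ref{sec:cost} work as before. Extend $(k,m)$-derivations by letting tests and assertions mention $z$, on either side, in atoms $z\equiv i\pmod{2^j}$. This covers the new tests and their substitution instances.

\begin{proposition}\label{prop:det}
If $km<n$ then $\hat J_n$ has no $(k,m)$-derivation. So Corollary~\ref{cor:finite} also holds for deterministic while programs.
\end{proposition}
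\begin{proof}
Given a derivation, let $h\geq 1$ bound the exponents $j$. Represent $z$ by a fresh variable $w$ that holds $z\bmod 2^h$. Replace $z:=\lfloor z/2\rfloor$ by the choice of
\[ \test{(w=i)};\ w:=\lfloor i/2\rfloor+b\,2^{h-1} \]
over $0\leq i<2^h$ and bits $b$. Replace other assignments to $z$ by $\test{\id{false}}$. The runs of a new command are exactly the images of those runs of the old one that assign $z$ only by halving, since the chosen bits can be put in the initial $z$. So validity and all three kinds of inference are preserved.

The proof above now applies, provided the root is hard. For that, choose the bits so that every inner loop iterates $N+h$ times, starting from $X=-Y=nN(N+h)$. Then $w=0$ during the first $N$ iterations of each, so the run is $N$-rich.
\end{proof}

\section{Discussion}\label{sec:discuss}

We showed that a small logic with hypotheses is alignment complete for every adequate product. A logic made of schemas and transfers must instead have unboundedly many loops in its rules or unboundedly many ghost states, and for $J_n$ the two resources trade off exactly.

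Alignment completeness, adequacy and associated judgments are due to Nagasamudram and Naumann~\cite{NN21}. The closest later result is that of~\cite{NBN25}, which first appeared in~\cite{BNN22}. It is stated for guarded commands, and it has a counterpart for $\forall\exists$ properties, which we do not treat. Products with auxiliary store are used in practice, for example as ghost monitors~\cite{CMP20}. BiKAT~\cite{BiKAT23} treats alignment equationally, using terms that mix the two programs. The recent logic of Dardinier et al.~\cite{DMM26} has state-dependent loop alignment and is relatively complete, with assertions about sets of states. Neither of these two systems is in the format of Sec.~\ref{sec:cost}.

The proof principle in Fig.~\ref{fig:logic} is not new. Rule \rn{Ind} descends from Hoare's rule for recursion~\cite{Hoare71}, and the mark is a form of Nakano's modality~\cite{Nakano00}. Symbolic steps, case analysis and circularity are combined in reachability logic~\cite{APRL19} and in a proof system for program equivalence~\cite{CLRR16}. Coinductive proofs with alignment rules appear in~\cite{CF25}. Oracles are a form of prophecy variable~\cite{AL91,Jung20}. What Theorem~\ref{thm:complete} adds is that these means suffice for adequacy as defined in~\cite{NN21}, with no further condition. Its judgments concern the remainders of the programs, whereas those of~\cite{NN21} concern subprograms.

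Theorem~\ref{thm:cost} is in the spirit of results on the need for auxiliary variables in structured programming. Kozen and Tseng~\cite{KT08} show that while programs do not express all deterministic flowcharts propositionally, and ten Cate and Kapp\'e~\cite{tCK25} show that finitely many further control operators do not help. Those results concern which programs can be written. Here both programs are already structured, and the question is which proofs can be written.

Our lower bound does not cover rules that quantify over logical variables or compose relations, nor logics that combine judgments of different arities. It would be interesting to know whether any of these can take the place of hypotheses. For deterministic programs we restricted how assertions may mention $z$, and we do not know whether that restriction can be removed. It also remains to find certificates, and a matching trade-off, for $\forall\exists$ properties.

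\end{document}
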